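\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\neu}{\mathrm{ne}}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the Kac--Wakimoto formula for the conformal vector\\
of a quantum affine W-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kac--Wakimoto formula for the conformal vector
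of an arbitrary quantum affine $W$-algebra, by reducing the Sugawara element
modulo an acyclic subcomplex of the BRST complex.
\end{abstract}

\section{Introduction}

Quantum affine $W$-algebras are the vertex algebras obtained from affine ones
by quantum Hamiltonian reduction \cite{FF}, \cite{KRW}. The reduction depends
on a datum $(\fg,x,f,k)$. Here $\fg$ is a basic Lie superalgebra with a
non-degenerate even supersymmetric invariant bilinear form $(.\,|\,.)$, $x$ is
an even element whose adjoint action has an eigenspace decomposition
\begin{equation}\label{eq:grading}
  \fg=\bigoplus_{j\in\frac12\ZZ}\fg_j,
\end{equation}
$f$ is an even element of $\fg_{-1}$, and $k$ is a scalar. Our only assumption
on the datum is that
\begin{equation}\label{eq:cond}
  \ad f:\fg_{1/2}\to\fg_{-1/2}\quad\text{is bijective}.
\end{equation}
In particular, the grading need not be good.

The $W$-algebra $W^k(\fg,x,f)$ is the homology of a complex $(\C,d_{(0)})$,
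recalled in Section 2. For $k\neq-h^\vee$ its conformal vector is the class of
an explicit closed element $L\in\C$. The free field realization of
$W^k(\fg,x,f)$, however, is defined on a subcomplex $\C^-$ with the same
homology, so one needs a representative of $L$ in $\C^-$.

For $\fg=s\ell_n$ with an integer grading, such a representative was written
down by de Boer and Tjin (\cite{BT}, formulas (2.21)--(2.23)). The general case
is the main result of Kac and Wakimoto \cite{KW2}. They exhibit an element
$J^{\{f\}}\in\C^-$, and show that it is closed (\cite{KW2}, Theorem 3.1) and
that $L+\frac{1}{k+h^\vee}J^{\{f\}}$ is exact (\cite{KW2}, Theorem 3.2). For
the first statement they apply $d_{(0)}$ to each of the six terms of
$J^{\{f\}}$ and establish the cancellations, using identities for partial
Killing forms and for the Casimir operator of $\fg_0$. For the second they
construct a primitive in a sequence of eight lemmas. Their Appendix A deduces
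the second statement from the first in another way for Dynkin data, using the
structure theorem for $W$-algebras and the Brylinski--Kostant theorem.

In the present paper both statements, which together form Theorem
\ref{th:main} below, are obtained at once, without computing
$d_{(0)}J^{\{f\}}$ or a primitive. The subcomplex $\C^-$ has an acyclic
complement $N$. Modulo $N$ one may discard the terms containing charged fermions
and impose the constraints of the reduction. This turns $(k+h^\vee)L$ into
$-J^{\{f\}}$ term by term. Thus $-J^{\{f\}}$ is the $\C^-$-component of a
closed element, and both statements follow.

The decomposition $\C=\C^-\oplus N$ is a reformulation of the tensor product
decomposition in \cite{BT}, formula (2.11), and \cite{KW1}, formula (4.2),
where it serves to show that $\C$ and $\C^-$ have the same homology. What we add
is the use of $N$ to compute the representative of $L$. This is modelled on the
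Harish-Chandra projection of the Casimir element and on Kostant's Whittaker
version of it \cite{Ko}.

No result of \cite{KW2} is used. We take for granted the $\lambda$-bracket
calculus, the PBW theorem and the Sugawara construction \cite{K}, and the
relation $d_{(0)}^2=0$, on which the definition of the $W$-algebra rests. The
known properties of $\C^-$ that we need are reproved in Section 2 and
Appendix A.

All vector spaces are over an algebraically closed field $\FF$ of
characteristic $0$.

\section{The complex $(\C,d_{(0)})$ and its subcomplexes $\C^-$ and $N$}

Fix a basis $\{u_i\}_{i\in S}$ of $\fg$ such that $u_i$ has parity $p(i)$ and
lies in $\fg_{m_i}$, and define $u^j$ by $(u_i|u^j)=\delta_{ij}$. Let $S_j$
(resp. $S_{>0}$) be the set of $i$ with $m_i=j$ (resp. $m_i>0$). Let $p_{>0}$,
$p_{\le0}$, $p_{1/2}$ be the projections defined by \eqref{eq:grading}.

The vertex algebra $\C=V^k(\fg)\otimes F^{\ch}\otimes F^{\neu}$ is freely
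generated by the currents $u_i$ $(i\in S)$, the charged fermions
$\varphi_i,\varphi^i$ of parity $p(i)+1$ $(i\in S_{>0})$, and the neutral
fermions $\Phi_i$ of parity $p(i)$ $(i\in S_{1/2})$. Up to skewsymmetry, the
non-zero $\lambda$-brackets of the generators are
\begin{equation}\label{eq:brackets}
 [{u_i}_\lambda u_j]=[u_i,u_j]+\lambda k(u_i|u_j),\quad
 [{\varphi_i}_\lambda\varphi^j]=\delta_{ij},\quad
 [{\Phi_i}_\lambda\Phi_j]=(f|[u_i,u_j]).
\end{equation}
Note that $[{\varphi^j}_\lambda\varphi_i]=(-1)^{p(i)}\delta_{ij}$. For
$a=\sum_{i\in S}a_iu_i$ we put $\varphi_a=\sum_{i\in S_{>0}}a_i\varphi_i$ and
$\Phi_a=\sum_{i\in S_{1/2}}a_i\Phi_i$. By \eqref{eq:cond}, there are unique
$w^j\in\fg_{1/2}$ $(j\in S_{1/2})$ with $[w^j,f]=u^j$, or equivalently
$(f|[u_i,w^j])=\delta_{ij}$. We put $\Phi^j=\Phi_{w^j}$.

We use two gradings, both additive under normally ordered products. The
\emph{charge} is $1$ on $\varphi_i$, $-1$ on $\varphi^i$, and $0$ on the other
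generators and on $\partial$. The \emph{weight}, defined on
$V^k(\fg)\otimes F^{\ch}$, is $1$ on $u_i$, $\varphi_i$ and $\partial$, and $0$
on $\varphi^i$.

Let $d=d'+d''$, where
\begin{equation}\label{eq:d}
\begin{split}
 d'&=\sum_{i\in S_{>0}}(-1)^{p(i)}\no{u_i\varphi^i}
   +\frac12\sum_{i,j\in S_{>0}}(-1)^{p(i)}
     \no{\varphi^i\varphi^j\varphi_{[u_j,u_i]}},\\
 d''&=\sum_{i\in S_1}(f|u_i)\varphi^i+\sum_{i\in S_{1/2}}\no{\varphi^i\Phi_i}.
\end{split}
\end{equation}
The odd derivation $d_{(0)}$ of $\C$ has square zero (\cite{KRW},
Theorem 2.1), and by definition $W^k(\fg,x,f)=H(\C,d_{(0)})$.

For $v\in\fg$ of parity $p(v)$ let
\begin{equation}\label{eq:J}
 J^{(v)}=v+v^{\ch},\qquad
 v^{\ch}=\sum_{j\in S_{>0}}(-1)^{p(v)+p(j)}\no{\varphi_{[v,u_j]}\varphi^j}.
\end{equation}
Contracting \eqref{eq:J} and \eqref{eq:d} with $\varphi_b$, where
$b\in\fg_{>0}$, we get
\begin{gather}
 [{J^{(v)}}_\lambda\varphi_b]=(-1)^{p(v)}\varphi_{[v,b]},\qquad
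 d'_{(0)}\varphi_b=J^{(b)},\label{eq:Jphi}\\
 \psi_b:=d_{(0)}\varphi_b=J^{(b)}+(f|b)+(-1)^{p(b)}\Phi_b.\label{eq:psi}
\end{gather}
We write $\psi_i$ for $\psi_{u_i}$.

Let $\C^-$ be the vertex subalgebra of $\C$ generated by the $J^{(v)}$ with
$v\in\fg_{\le0}$, the $\varphi^i$ and the $\Phi_i$. It has the following two
standard properties (\cite{KW1}, formula (2.5) and Section 4; proofs are given
in Appendix A):
\begin{gather}
 [{J^{(v)}}_\lambda J^{(v')}]=J^{([v,v'])}+\lambda B_0(v,v')
 \quad\text{for } v,v'\in\fg_{\le0},\label{eq:JJ}\\
 d_{(0)}\C^-\subset\C^-.\label{eq:stable}
\end{gather}
Here $B_0$ is a bilinear form on $\fg_{\le0}$ whose kernel contains $\fg_{<0}$.
Its values will not be needed.

Finally, let
\begin{equation}\label{eq:N}
 N=\sum_{i\in S_{>0}}\ \sum_{n\ge1}
 \big(\varphi_{i\,(-n)}\,\C+\psi_{i\,(-n)}\,\C\big).
\end{equation}

\begin{lemma}[cf. \cite{BT}, \cite{KW1}]\label{lem:split}
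The subspace $N$ is a subcomplex with zero homology, and $\C=\C^-\oplus N$.
\end{lemma}

\begin{proof}
For $a,b\in\fg_{>0}$ we have
$[{\psi_a}_\lambda\varphi_b]=(-1)^{p(a)}\varphi_{[a,b]}$ by \eqref{eq:Jphi} and
\eqref{eq:psi}. Applying $d_{(0)}$ gives
$[{\psi_a}_\lambda\psi_b]=\psi_{[a,b]}$. Hence the operators
$\varphi_{i\,(-n)}$, $\psi_{i\,(-n)}$ $(n\ge1)$ form a basis of a Lie
superalgebra $\fa$, and $N=\fa\,\C$. The bracket with $d_{(0)}$ is a derivation
of $\fa$, given by $\varphi_{i\,(-n)}\mapsto\psi_{i\,(-n)}\mapsto0$. By
\eqref{eq:stable}, the action of $\fa$ defines a map of complexes
\[
 \mu:U(\fa)\otimes\C^-\to\C .
\]

This map is bijective. Indeed, by \eqref{eq:brackets}, \eqref{eq:J} and
\eqref{eq:JJ}, the $\lambda$-brackets of the generators of $\C^-$ are linear in
these generators and the vacuum. So $\C^-$ is spanned by the PBW monomials in
their negative modes, applied to the vacuum. Filter $\C$ by assigning degree $3$
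to the modes of the currents and degree $1$ to the modes of the fermions. The
associated graded space is the free supercommutative algebra on the negative
modes of the $u_i,\varphi_i,\varphi^i,\Phi_i$. On it, $\psi_{i\,(-n)}$ (for
$m_i>0$) and $J^{(u_i)}_{(-n)}$ (for $m_i\le0$) induce multiplication by
$u_{i\,(-n)}$. Therefore $\mu$ sends the tensor products of PBW monomials, which
span $U(\fa)\otimes\C^-$, to a basis of $\C$.

Since $U(\fa)=\FF\oplus\fa U(\fa)$, it follows that $\C=\C^-\oplus N$ and that
$N\simeq\fa U(\fa)\otimes\C^-$ as complexes. Supersymmetrization identifies the
complex $\fa U(\fa)$ with $\bigoplus_{m\ge1}S^m(\fa)$. Let $s$ be the odd
derivation of $S(\fa)$ given by
$\psi_{i\,(-n)}\mapsto\varphi_{i\,(-n)}\mapsto0$. Then $d_{(0)}s+sd_{(0)}=m$ on
$S^m(\fa)$. So $\fa U(\fa)$ has zero homology, and by the K\"unneth formula so
does $N$.
\end{proof}

\begin{remark}
Definition \eqref{eq:J} agrees with \cite{KW1}, formula (2.4), and with
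\cite{KW2}, formula (5.4). In formula (2.7) of \cite{KW2} the factor
$(-1)^{p(v)}$ is missing.
\end{remark}

\section{The elements $L$ and $J^{\{f\}}$}

Let $2h^\vee$ be the scalar by which $\sum_{j\in S}(\ad u^j)(\ad u_j)$ acts on
$\fg$. For any $k\in\FF$ put
\begin{equation}\label{eq:T}
 T=\frac12\sum_{j\in S}\no{u^ju_j}+(k+h^\vee)(\partial x+L^{\ch}+L^{\neu}),
\end{equation}
where
\[
 L^{\ch}=\sum_{j\in S_{>0}}\big((1-m_j)\no{(\partial\varphi^j)\varphi_j}
   -m_j\no{\varphi^j\partial\varphi_j}\big),\qquad
 L^{\neu}=\frac12\sum_{j\in S_{1/2}}\no{(\partial\Phi^j)\Phi_j}.
\]
For $k\ne-h^\vee$, the conformal vector of $\C$ introduced in \cite{KRW} is
$L=T/(k+h^\vee)$. It was shown there that $L$ is closed, and in fact
\begin{equation}\label{eq:Tclosed}
 d_{(0)}T=0\quad\text{for all }k\in\FF .
\end{equation}
Let us recall the reason. For $m_i>0$ the elements $u_i$, $\varphi_i$,
$\varphi^i$, $\Phi_i$ are primary with respect to $L$, of conformal weights
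$1-m_i$, $1-m_i$, $m_i$, $\frac12$. Each summand in \eqref{eq:d} is a product of
such elements, with total conformal weight $1$ and with zero mutual
$\lambda$-brackets (in the cubic term, because $[u_j,u_i]\in\fg_{m_i+m_j}$). So
$[L_\lambda d]=(\partial+\lambda)d$, that is, $[d_\lambda L]=\lambda d$. This
gives \eqref{eq:Tclosed} for $k\neq-h^\vee$. The coordinates of $d_{(0)}T$ in a
PBW basis are polynomials in $k$, so they vanish at $k=-h^\vee$ too.

Let $\fh$ be a Cartan subalgebra of the even part of $\fg$ containing $x$,
identified with $\fh^*$ by means of $(.\,|\,.)$. Let $2\rho_{>0}\in\fh$ be the
sum of the even roots of $\fg_{>0}$ minus the sum of the odd ones. Then
\begin{equation}\label{eq:rho}
 2\rho_{>0}=\sum_{i\in S_{>0}}(-1)^{p(i)}[u_i,u^i].
\end{equation}
Indeed, the sum does not depend on the basis, and for a basis of root vectors
$[u_i,u^i]$ is the root of $u_i$.

\begin{theorem}[\cite{KW2}, Theorems 3.1 and 3.2]\label{th:main}
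Let $(\fg,x,f,k)$ be a datum satisfying \eqref{eq:cond}, and let
\begin{align*}
 J^{\{f\}}={}&J^{(f)}+\sum_{j\in S_{1/2}}(-1)^{p(j)}\no{\Phi^jJ^{([f,u_j])}}
   -\frac12\sum_{j\in S_0}\no{J^{(u^j)}J^{(u_j)}}\\
  &-(k+h^\vee)\partial J^{(x)}+\partial J^{(\rho_{>0})}
   +\frac{k+h^\vee}{2}\sum_{j\in S_{1/2}}\no{\Phi^j\partial\Phi_j}.
\end{align*}
Then

\smallskip
\noindent{\rm(a)} $J^{\{f\}}$ is $d_{(0)}$-closed;

\smallskip
\noindent{\rm(b)} $T+J^{\{f\}}$ is $d_{(0)}$-exact. In particular, if
$k\neq-h^\vee$, then $L=-\frac{1}{k+h^\vee}J^{\{f\}}$ in $W^k(\fg,x,f)$.
\end{theorem}

By Lemma \ref{lem:split} and its proof, $W^k(\fg,x,f)=H(\C^-,d_{(0)})$ and
$\C^-$ is freely generated. By \eqref{eq:JJ}, setting to zero the $\varphi^i$
and the $J^{(v)}$ with $v\in\fg_{<0}$ gives a homomorphism
$\C^-\to V^{B_0}(\fg_0)\otimes F^{\neu}$, where $V^{B_0}(\fg_0)$ is the
universal affine vertex algebra of $\fg_0$ with the form $B_0$. This
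homomorphism kills $d_{(0)}\C^-$, which lies in negative charge. The induced map
on $W^k(\fg,x,f)$ is the free field realization, and the theorem gives the image
of $L$.

\begin{corollary}[cf. \cite{KW2}, Corollary 3.1]
For $k\neq-h^\vee$ the free field realization sends $L$ to
\[
 \frac{1}{k+h^\vee}\Big(\frac12\sum_{j\in S_0}\no{u^ju_j}-\partial\rho_{>0}\Big)
 +\partial x-\frac12\sum_{j\in S_{1/2}}\no{\Phi^j\partial\Phi_j}.
\]
\end{corollary}

\section{Proof of Theorem \ref{th:main}}

\begin{lemma}\label{lem:key}
$T+J^{\{f\}}\in N$.
\end{lemma}

\begin{proof}
We write $\equiv$ for congruence modulo $N$. A monomial of charge $0$ and
positive weight in $F^{\ch}$ contains a factor $\varphi_{i\,(-n)}$. This factor
can be moved to the far left, since it supercommutes with the negative modes of
all the generators of $\C$. Hence
\begin{equation}\label{eq:drop}
 V^k(\fg)\otimes y\otimes F^{\neu}\subset N
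 \quad\text{if $y\in F^{\ch}$ has charge $0$ and positive weight.}
\end{equation}
This applies to $y=L^{\ch}$, $a^{\ch}$, $\partial a^{\ch}$ and
$\no{a^{\ch}b^{\ch}}$, where $a,b\in\fg$. So, modulo $N$, we may delete
$L^{\ch}$ from $T$, and replace every $J^{(v)}$ by $v$ in $J^{\{f\}}$.

Consider first $J^{\{f\}}$. For the form $(f|[a,b])$ on $\fg_{1/2}$, the basis
dual to $\{u_j\}$ is $\{w^j\}$, and the basis dual to $\{w^j\}$ is
$\{-(-1)^{p(j)}u_j\}$. Therefore
$\sum_j(-1)^{p(j)}w^j\otimes u_j=-\sum_ju_j\otimes w^j$. Applying the maps
$a\otimes b\mapsto\no{\Phi_a[f,b]}$ and
$a\otimes b\mapsto\no{(\partial\Phi_b)\Phi_a}$, we find
\[
 \sum_{j\in S_{1/2}}(-1)^{p(j)}\no{\Phi^j[f,u_j]}
   =\sum_{j\in S_{1/2}}\no{\Phi_ju^j},
 \qquad
 \sum_{j\in S_{1/2}}\no{\Phi^j\partial\Phi_j}=-2L^{\neu}.
\]
Thus
\begin{equation}\label{eq:Jmod}
 J^{\{f\}}\equiv f+\sum_{i\in S_{1/2}}\no{\Phi_iu^i}-M,
\end{equation}
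where
\[
 M=\frac12\sum_{j\in S_0}\no{u^ju_j}-\partial\rho_{>0}
   +(k+h^\vee)(\partial x+L^{\neu}).
\]

Now consider $T$. The sum in \eqref{eq:T} does not depend on the basis, so in
$\fg_{<0}$ we may use the basis $\{u^i\}_{i\in S_{>0}}$, whose dual is
$\{(-1)^{p(i)}u_i\}$. Since
$\no{u^iu_i}=(-1)^{p(i)}(\no{u_iu^i}-\partial[u_i,u^i])$, formula
\eqref{eq:rho} gives
\begin{equation}\label{eq:Tmod}
 T\equiv\sum_{i\in S_{>0}}(-1)^{p(i)}\no{u_iu^i}+M .
\end{equation}

Add \eqref{eq:Jmod} and \eqref{eq:Tmod}. As $f$ is even, we have
$f=\sum_{i\in S_{>0}}(-1)^{p(i)}(f|u_i)u^i$. Using \eqref{eq:psi}, we obtain
\begin{align*}
 T+J^{\{f\}}
 &\equiv\sum_{i\in S_{>0}}(-1)^{p(i)}
    \no{\big(u_i+(f|u_i)+(-1)^{p(i)}\Phi_{u_i}\big)u^i}\\
 &=\sum_{i\in S_{>0}}(-1)^{p(i)}\big(\no{\psi_iu^i}-\no{u_i^{\ch}u^i}\big).
\end{align*}
The last sum lies in $N$ by \eqref{eq:N} and \eqref{eq:drop}.
\end{proof}

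The element $J^{\{f\}}$ lies in $\C^-$ by its definition. Hence, by Lemma
\ref{lem:key},
\[
 T=-J^{\{f\}}+(T+J^{\{f\}})
\]
is the decomposition of $T$ along the direct sum of complexes
$\C=\C^-\oplus N$. Since $T$ is closed, both of its components are closed. For
the first component this is (a). The second component is then exact, because $N$
has zero homology, and this is (b). \qed

\section{Examples}

\noindent\textbf{5.1 The Virasoro algebra.}
Let $\fg=s\ell_2$, with $[x,e]=e$, $[e,f]=2x$ and $(e|f)=1$, so that
$h^\vee=2$. There is one pair $\varphi,\varphi^*$ of charged fermions, and
$\psi=e+1$, $J^{(f)}=f$, $J^{(x)}=x+\no{\varphi\varphi^*}$. Since
$\no{ef}=\no{\psi f}-f\equiv-f$, the whole computation is
\begin{align*}
 T&=\no{ef}+\no{xx}+(k+1)\partial x+(k+2)L^{\ch}\\
  &\equiv-J^{(f)}+\no{J^{(x)}J^{(x)}}+(k+1)\partial J^{(x)}=-J^{\{f\}}.
\end{align*}

\medskip
\noindent\textbf{5.2 The case $\fg=g\ell(n|n)$.}
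The simplicity of $\fg$ entered only in the proof of \eqref{eq:Tclosed}, where
it is enough that the Casimir operator act on $\fg_{>0}$ by the scalar
$2h^\vee$. For $\fg=g\ell(n|n)$ with $(a|b)=\str ab$, this operator is
$a\mapsto-2(\str a)I$, where $I$ is the identity matrix, and it vanishes on
$\fg_{>0}$. So, with $h^\vee=0$, the element $J^{\{f\}}$ is closed and
$T+J^{\{f\}}$ is exact. The element $I$ is closed too, since
$[I_\lambda d]=0$. Hence, for $k\ne0$, the modified conformal vector
$\frac1kT+\frac{1}{2k^2}\no{II}$ of \cite{KW2}, Appendix B, is homologous to the
closed element $-\frac1k\big(J^{\{f\}}-\frac1{2k}\no{II}\big)$. This is the
formula of \cite{KW2}, Theorem 8.1.

\section*{Appendix A. Proof of \eqref{eq:JJ} and \eqref{eq:stable}}

Both facts are contained in \cite{KW1}; we verify them to keep the paper
self-contained. Call a linear combination $Z$ of the $\no{\varphi_i\varphi^j}$
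a \emph{bilinear}. A bilinear is determined by the elements $Z_{(0)}\varphi_c$,
$c\in\fg_{>0}$. By the Wick formula, the $\lambda$-bracket of two bilinears is a
bilinear plus a scalar multiple of $\lambda$. The scalar is, up to sign, the
supertrace of the product of the two corresponding operators on $\fg_{>0}$.

The map $v\mapsto p_{>0}\ad v$ is the representation of $\fg_{\le0}$ on
$\fg_{>0}\simeq\fg/\fg_{\le0}$. In view of \eqref{eq:Jphi}, this proves
\eqref{eq:JJ}. If $v$ or $v'$ lies in $\fg_{<0}$, then $(v|v')=0$ and the
product of the two operators lowers the grading, so $B_0(v,v')=0$.

We turn to \eqref{eq:stable}. The element $d''$ lies in $\C^-$. The derivation
$d'_{(0)}$ kills the $\Phi_i$ and sends the $\varphi^i$ to polynomials in the
$\varphi^j$. So it suffices to show that, for homogeneous $v\in\fg_{\le0}$, the
element
\[
 Y=(-1)^{p(v)}d'_{(0)}J^{(v)}
   +\sum_{j\in S_{>0}}(-1)^{p(j)}\no{J^{(v_j)}\varphi^j},
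 \qquad v_j=p_{\le0}[v,u_j],
\]
lies in $\C^-$. Let $b,c\in\fg_{>0}$ be homogeneous. Applying $d'_{(0)}$ to the
first formula in \eqref{eq:Jphi}, we get
\[
 (-1)^{p(v)}(d'_{(0)}J^{(v)})_{(0)}\varphi_b
 =J^{(p_{>0}[v,b])}-J^{(v)}_{(0)}J^{(b)}.
\]
Hence
\[
 Z:=Y_{(0)}\varphi_b=J^{([v,b])}-J^{(v)}_{(0)}J^{(b)}
   +\sum_{j\in S_{>0}}(-1)^{p(v)p(j)}\no{\varphi^j\varphi_{[v_j,b]}}.
\]
The current $[v,b]$ cancels here, so $Z$ is a bilinear. By \eqref{eq:Jphi},
$Z_{(0)}\varphi_c=(-1)^{p(v)+p(b)}\varphi_z$, where
\[
 z=[[v,b],c]-[v,[b,c]]
   +(-1)^{p(v)p(b)}\big([b,p_{>0}[v,c]]+[b,p_{\le0}[v,c]]\big),
\]
the last term coming from the sum over $j$. The Jacobi identity gives $z=0$, so
$Z=0$.

The element $Y\in V^k(\fg)\otimes F^{\ch}$ has weight $1$ and charge $-1$. It is
therefore a linear combination of the $\no{u_i\varphi^j}$,
$\no{\varphi_l\varphi^i\varphi^j}$ and $\partial\varphi^j$, and
$Y_{(n)}\varphi_b$ is a scalar for $n\ge1$. By skewsymmetry,
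$\varphi_{j\,(0)}Y=\pm Y_{(0)}\varphi_j=0$ for all $j\in S_{>0}$. But
$\varphi_{j\,(0)}$ is the partial derivative with respect to $\varphi^j$. So $Y$
is a linear combination of the $\partial\varphi^j$, and $Y\in\C^-$. \qed

\end{document}
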